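\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\Orb}{\widetilde{\mathcal H}}
\newcommand{\ze}{{\mathbb Z}}
\newcommand{\ce}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Denominators of Partition Functions of Self-Dual Conformal Field Theories -- the Neighborhood Graph beyond Central Charge 24}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to a self-dual conformal field theory and a prime $p$ the rate at which the powers of $p$ in the denominators of its genus $g$ partition function grow with $g$. We prove that this number is unchanged by every cyclic orbifold of order prime to $p$. It follows that the $\ze_2$-orbifold neighborhood graph is disconnected at every central charge $c\geq24$, that it has at least 29 components for $c\geq32$, and that the number of components grows faster than any power of $c$. This growth persists when twists of finitely many further orders are allowed. If just one prime is excluded from the orders of the twists, the number of components still grows at least linearly.
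\end{abstract}

\section{Introduction}

Any two even self-dual lattices of the same dimension are joined by a chain of neighbors, and Kneser's method of enumerating them rests on this fact. For self-dual conformal field theories, the step to a neighbor is a $\ze_2$-orbifold. One would like to know how much of the set of theories can be explored by such steps.

Montague \cite{Mon} studied this question at central charge 24. He conjectured constructions, by twists of orders two and three, for all but one of the 71 theories on Schellekens' list \cite{Sch}, and argued that the neighborhood graph is disconnected. Cyclic orbifolds have since been made rigorous \cite{CM,EMS}, and all 71 theories have been constructed (see \cite{HM1} for a uniform account). H\"ohn and M\"oller \cite{HM2} determined the neighborhood graph at central charge 24. M\"oller and Rayhaun \cite[Example 8.17]{MR} observed that at this central charge the graph of $\ze_p$-orbifolds is disconnected for each prime $p$.

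These results depend on the list of theories, and no list is to be expected at central charge 32 or above. Nor can they be carried upwards simply by tensoring with a lattice theory, since the product and its orbifolds have new automorphisms. We know of no earlier work which determines whether the graph is connected at any $c\geq32$.

In this paper we construct a numerical invariant $N_p(\Hil)\in[1,\infty]$ for each prime $p$, and show that cyclic orbifolds of order prime to $p$ preserve it (Theorem \ref{inv}). The proof uses no classification and no information about automorphism groups. We deduce that the neighborhood graph is disconnected for all $c\geq24$, and that it has at least
\begin{equation}\label{count}
\exp\left((\pi+o(1))\sqrt{\frac{c}{6\log c}}\,\right)
\end{equation}
components as $c\to\infty$. The same bound holds for twists whose orders involve any fixed finite set of primes. Theorem \ref{graph} gives the full statement.

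Several ingredients come from earlier work. Borcherds and Ryba \cite{BR} and Carnahan \cite{Car} constructed integral forms of the Moonshine module by orbifolding over rings in which the order of the twist is inverted, and this suggested looking at denominators. Gaberdiel and Volpato \cite{GV} extracted traces of Casimir operators from higher genus partition functions. Carpi and Codogni \cite{CC} identified these partition functions with Teichm\"uller modular forms. A link between vertex algebras and $p$-adic modular forms appears in \cite{FM}; the arithmetic result which we need is due to Katz \cite{Katz}.

\section{Modular constraints on denominators}

By a theory we mean a simple, rational, $C_2$-cofinite, self-contragredient vertex operator algebra of CFT type over $\ce$. It is self-dual (or holomorphic) if it is its own only irreducible module. Its central charge is then a multiple of 8, as $c$ will be throughout. The theory associated to an even self-dual lattice $\Lambda$ is written $\Hil(\Lambda)$. We put $Y(u,z)=\sum u_mz^{-m-1}$, and $o(u)=u_{k-1}$ for $u$ of weight $k$, extended linearly. The invariant bilinear form is normalized by $(\vac,\vac)=1$.

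For each prime $p$ we fix an extension $|\cdot|$ of the $p$-adic absolute value to $\ce$, with $|p|=1/p$ and valuation ring $\OO$. The norm $\|f\|$ of a formal series is the supremum of the absolute values of its coefficients.

For a theory $A$ and a weight-preserving map $\phi$ on it, put
\[
\Omega_k(\phi)=\sum e\otimes\phi e',\qquad\Omega_k=\Omega_k(1),
\]
where $e,e'$ run over dual bases of the weight $k$ space $A_k$. Write
\[
F(u^1\otimes\cdots\otimes u^r)=Y(u^1,z_1)\cdots Y(u^r,z_r)\vac .
\]
The genus $g$ partition function, in Schottky coordinates, is the formal series \cite{GV,CC}
\[
Z_g(A)=\sum_{k_1,\ldots,k_g\geq0}\bigl(\vac,F(\Omega_{k_1}\otimes\cdots\otimes\Omega_{k_g})\bigr)\,q_1^{k_1}\cdots q_g^{k_g}
\]
in the $q_j$ and $z_i$. Its term of degree zero in the $q_j$ is 1. Our invariant is
\begin{equation}
N_p(A)=\limsup_{g\to\infty}\|Z_g(A)\|^{1/g}.
\end{equation}

We next recall the cyclic orbifold construction \cite{CM}, \cite[Section 5]{EMS}. Let $\sigma$ be an automorphism of order $n$ of a self-dual theory $\Hil$. Call it admissible if the $\sigma^a$-twisted modules have positive weights for $0<a<n$, and the weights of the $\sigma$-twisted module lie in $\frac1n\ze$. The invariant theory $U=\Hil^\sigma$ then has irreducible modules $U^{(a,b)}$, $a,b\in\ze_n$, and
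\[
\Hil=\bigoplus_bU^{(0,b)},\qquad\Orb=\bigoplus_aU^{(a,0)}.
\]
Here $\sigma$ acts on $U^{(0,b)}$ as $e^{2\pi ib/n}$, and the orbifold $\Orb$ is a $\ze_n$-graded self-dual theory. The automorphism of $\Orb$ defined by this grading is admissible, and its orbifold is $\Hil$. For $u\in U$ and $q=e^{2\pi i\tau}$ set
\[
T(u;a,b)=\sum_{l\in\ze_n}e^{2\pi ibl/n}\Tr_{U^{(a,l)}}o(u)q^{L_0-c/24}.
\]
If $u$ has weight $k$ in Zhu's grading \cite{Zhu}, then for $\gamma\in SL_2(\ze)$
\begin{equation}\label{mod}
\bigl(\eta^cT(u;a,b)\bigr)\big|_{k+c/2}\,\gamma=\eta^cT\bigl(u;(a,b)\gamma\bigr).
\end{equation}

Decomposing a state according to Zhu's grading introduces denominators. We must therefore treat sums of modular forms of different weights.

\begin{lemma}[Katz]\label{katz}
Let $\ell\geq3$ be prime to $p$, and let $f_k$ be finitely many modular forms for $\Gamma(\ell)$, with $f_k$ of weight $k$. Then the $q$-expansions satisfy $\|\sum f_k|_k\gamma\|=\|\sum f_k\|$ for all $\gamma\in SL_2(\ze)$.
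\end{lemma}

\begin{proof}
This is the $q$-expansion principle for divided congruences \cite{Katz}; we recall how it takes this form. Forms of all weights with coefficients in ${\mathbb Q}(e^{2\pi i/\ell})$ define elements of ${\mathbb V}[1/p]$, where ${\mathbb V}$ is the ring of functions on the Igusa tower of level $\ell$ with fixed Weil pairing. The tower is smooth and irreducible modulo $p$ \cite[Corollary 12.6.2]{KM}. Hence an element of ${\mathbb V}[1/p]$ lies in ${\mathbb V}$ exactly when its $q$-expansion is integral. The group $SL_2(\ze)$ acts on ${\mathbb V}$ through the level structure, compatibly with the operators $|_k\gamma$. So it preserves the module of sums $\sum_{k\leq K}f_k$ with integral expansion.

This module is free of finite rank over the discrete valuation ring $\OO\cap{\mathbb Q}(e^{2\pi i/\ell})$, and it spans all such sums over $\ce$. The expansions of a basis are linearly independent modulo $p$. The norm of a complex combination of the basis is therefore the largest absolute value of a coefficient, and $\gamma$ preserves it.
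\end{proof}

\begin{proposition}\label{twist}
If $p\nmid n$, then for every $u\in U$
\[
\sup_{a,k}\bigl|\Tr_{U^{(a,0)}_k}o(u)\bigr|\leq\sup_{d,k}\bigl|\Tr_{\Hil_k}o(u)\sigma^d\bigr|.
\]
\end{proposition}

\begin{proof}
By (\ref{mod}), $\eta^cT(u;0,d)$ is a finite sum of modular forms of level $n$. Every pair $(a,b)$ has the form $(0,d)\gamma$, and multiplication by $\eta^c$ preserves norms. Lemma \ref{katz} thus gives $\|T(u;a,b)\|=\|T(u;0,d)\|$. The trace function of $U^{(a,0)}$ is $\frac1n\sum_bT(u;a,b)$, and $|n|=1$.
\end{proof}

\section{Main method}

Proposition \ref{twist} controls a twisted sector running around one handle of a surface. We shall move all twists onto one handle, and then remove the last twist by an eigenvalue estimate. This requires some bookkeeping over $\OO$.

Let $A$ be a theory, and put $D^{(j)}=L_{-1}^j/j!$ and $K^{(j)}=L_1^j/j!$. These operators are adjoint to one another. We use the standard formulae (see \cite{FHL})
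\begin{gather}
u_m^\dagger=(-1)^k\sum_{j\geq0}(K^{(j)}u)_{2k-m-j-2}\qquad(u\in A_k),\label{adj}\\
\begin{aligned}
e^{-sL_{-1}}Y(u,z)e^{sL_{-1}}&=Y(u,z-s),\\
e^{tL_1}Y(u,z)e^{-tL_1}&=Y\bigl(e^{t(1-tz)L_1}(1-tz)^{-2L_0}u,\,z/(1-tz)\bigr),\\
e^{tL_1}e^{sL_{-1}}&=e^{sL_{-1}/(1-st)}(1-st)^{-2L_0}e^{tL_1/(1-st)}.
\end{aligned}\label{comm}
\end{gather}
When expanded in terms of modes and of the $D^{(j)}$ and $K^{(j)}$, all of these have integer coefficients.

For $t\in A^{\otimes r}$ let $[t]\subset A$ be the $\OO$-span of the coefficients of $F(t)$.

\begin{lemma}\label{span}
\begin{enumerate}
\item[(a)] Permuting the factors of $t$ does not change $[t]$.
\item[(b)] $[t]=\sum_m[\mu_mt]$, where $\mu_m$ replaces two chosen factors $u\otimes v$ by $u_mv$.
\item[(c)] If $t'$ arises by applying $D^{(j)}$ to one factor of $t$, then $[t']\subset[t]$. Also $D^{(j)}[t]\subset[t]$.
\item[(d)] $[t\otimes t']=\sum_{u\in[t']}[t\otimes u]$.
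\end{enumerate}
\end{lemma}

\begin{proof}
For large even $M$, locality shows that $G=\prod_{i<j}(z_i-z_j)^MF(t)$ is a power series, unchanged when the factors of $t$ and the variables are permuted together. The multiplier is a unit of $\ze((z_1))\cdots((z_r))$. So the coefficients of $G$ span $[t]$, which gives (a).

By associativity, the substitution $z_1=z_2+x$ turns $G$ into the same multiplier times $Y(Y(\cdot,x)\cdot,z_2)Y(\cdot,z_3)\cdots\vac$, evaluated on $t$. The multiplier is now a unit of $\ze((z_2))\cdots((z_r))((x))$, and (b) follows. For (c), $D^{(j)}$ on the $i$th factor acts on $F(t)$ as $\partial_{z_i}^j/j!$, while $e^{sL_{-1}}$ translates all the variables. Part (d) follows from (c) and the definition.
\end{proof}

For maps $\phi_1,\ldots,\phi_g$ commuting with $L_0$ and $L_{\pm1}$, define
\[
\St(\phi_1,\ldots,\phi_g)=\sum_{k_1,\ldots,k_g}\bigl[\Omega_{k_1}(\phi_1)\otimes\cdots\otimes\Omega_{k_g}(\phi_g)\bigr],\qquad
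\langle\phi_1,\ldots,\phi_g\rangle=\bigl(\vac,\St(\phi_1,\ldots,\phi_g)\bigr).
\]
These are $\OO$-submodules of $A$ and of $\ce$, symmetric in the $\phi_j$. Writing $1^g$ for $g$ copies of the identity, $\|Z_g(A)\|$ is the supremum of $|\cdot|$ on $\langle1^g\rangle$.

Any operator $B$ of definite degree satisfies
\begin{equation}\label{move}
\sum Be\otimes e'=\sum e\otimes B^\dagger e',
\end{equation}
with the two sums taken over the appropriate weight spaces. In particular, $K^{(j)}$ on one factor of $\Omega_k(\phi)$ equals $D^{(j)}$ on the other factor of $\Omega_{k-j}(\phi)$. With (\ref{comm}) and Lemma \ref{span}(c), this shows that $\St(\phi_1,\ldots,\phi_g)$ is stable under the $K^{(j)}$.

\begin{lemma}\label{trace}
The module $\langle\phi,\phi_2,\ldots,\phi_g\rangle$ is spanned by the numbers $\Tr_{A_k}o(u)\phi$ with $k\geq0$ and $u\in\St(\phi_2,\ldots,\phi_g)$. Moreover, if $u\in\St(1^{g-1})$, then $\Tr_{A_k}o(u)^m\in\langle1^{m(g-1)+1}\rangle$.
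\end{lemma}

\begin{proof}
For any weight-preserving operator $B$ we have $\Tr_{A_k}B\phi=\sum(\vac,(e_{-1})^\dagger B\phi e')$. By (\ref{adj}) and (\ref{move}), this is an integer combination of terms
\begin{equation}\label{loop}
\sum(\vac,e_lBD^{(j)}\phi e'),
\end{equation}
with coefficients independent of $B$. Taking $B=o(u)$ or $B=o(u)^m$ and using Lemma \ref{span}, we see that the traces lie in the stated modules.

Conversely, by Lemma \ref{span} the module $\langle\phi,\phi_2,\ldots,\phi_g\rangle$ is spanned by the sums $\sum(\vac,e_lu_m\phi e')=\sum(e_l^\dagger\vac,u_m\phi e')$, with $u\in\St(\phi_2,\ldots,\phi_g)$. By (\ref{adj}), these are integer combinations of traces $\Tr_{A_k}B\phi$, where $B$ is a word in the $D^{(j)}$, the $K^{(j)}$ and one mode of $u$. We treat all such traces by induction on $k$. By (\ref{comm}) we may assume that $B=D^{(a)}v_mK^{(b)}$ with $v\in\St(\phi_2,\ldots,\phi_g)$. If $a>0$ or $b>0$, cyclicity turns the trace into one of the same kind over $A_{k-a}$ or $A_{k-b}$. If $a=b=0$, then $B=o(v)$.
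\end{proof}

The next lemma is the algebraic form of sliding one handle over another.

\begin{lemma}\label{slide}
Let $a_1,\ldots,a_g\in\ze_n$.
\begin{enumerate}
\item[(a)] If $\sigma$ is an automorphism of order $n$, then $\St(\sigma^{a_1},\ldots,\sigma^{a_g})\subset\St(\sigma^d,1^{g-1})$ for some $d$.
\item[(b)] If $A$ is $\ze_n$-graded, with projections $\pi_a$, then $\St(\pi_{a_1},\ldots,\pi_{a_g})\subset\St(\pi_d,\pi_0,\ldots,\pi_0)$ for some $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\sum e\otimes\phi e'\otimes f\otimes\psi f'$; we suppress the other factors. By Lemma \ref{span}(b) it may be replaced by the tensors $\sum f_me\otimes\phi e'\otimes\psi f'$. Apply (\ref{move}) to the pair $e,e'$, then (\ref{adj}), and then (\ref{move}) to the pair $f,f'$. This gives integer combinations of tensors
\[
\sum e\otimes\phi(f_le')\otimes D^{(j)}\psi f'.
\]
If $\phi=\sigma^a$ and $\psi=\sigma^b$, then $\phi(f_le')=(\phi f)_l\phi e'$ and $\sum\phi f\otimes\psi f'=\sum f\otimes\sigma^{b-a}f'$. Hence $\St(\sigma^a,\sigma^b,\ldots)\subset\St(\sigma^a,\sigma^{b-a},\ldots)$.

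If $\phi=\pi_a$ and $\psi=\pi_b$, then $f$ has grade $-b$, so $\phi(f_le')=f_l\pi_{a+b}e'$. Hence $\St(\pi_a,\pi_b,\ldots)\subset\St(\pi_{a+b},\pi_b,\ldots)$.

In both cases the Euclidean algorithm finishes the proof.
\end{proof}

\begin{lemma}\label{eigen}
Let $B$ be a complex matrix with $|\Tr B^m|\leq CR^m$ for all large $m$. Then every eigenvalue $\beta$ of $B$ has $|\beta|\leq R$.
\end{lemma}

\begin{proof}
Suppose $B$ has $s$ distinct eigenvalues. Inverting a Vandermonde matrix expresses $\beta^m$ as a combination of $\Tr B^m,\ldots,\Tr B^{m+s-1}$ with coefficients independent of $m$. Now let $m\to\infty$.
\end{proof}

\begin{theorem}\label{inv}
Let $\Hil$ be self-dual. Then $\|Z_g(\Hil)\|\leq N_p(\Hil)^{g-1}$ for all $g\geq2$. If $\Orb$ is a cyclic orbifold of $\Hil$ of order prime to $p$, then
\[
N_p(\Orb)=N_p(\Hil).
\]
\end{theorem}

\begin{proof}
Since orbifolds can be inverted, it suffices for the second claim to show that $N_p(\Orb)\leq N$, where $N=N_p(\Hil)$. For both claims we may take $N$ finite. Let $g\geq2$. Subscripts on $\St$ and $\langle\ \rangle$ will indicate the theory.

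Let $u\in\St_\Hil(1^{g-1})$. Lemma \ref{trace} gives $|\Tr_{\Hil_k}o(u)^m|\leq\|Z_{m(g-1)+1}(\Hil)\|$. By Lemma \ref{eigen}, all eigenvalues of $o(u)$ have absolute value at most $N^{g-1}$. The tensors $\Omega_k$ are $\sigma$-invariant, so $o(u)$ commutes with $\sigma$, whose eigenvalues are roots of unity. Therefore
\[
|\Tr_{\Hil_k}o(u)\sigma^d|\leq N^{g-1}.
\]
By Lemma \ref{trace}, the case $d=0$ is the first claim. By Lemmas \ref{trace} and \ref{slide}(a), every module $\langle\sigma^{a_1},\ldots,\sigma^{a_g}\rangle_\Hil$ is bounded by $N^{g-1}$.

Now let $u\in\St_U(1^{g-1})$. The tensor $\Omega_k$ of $U$ equals $\frac1n\sum_a\Omega_k(\sigma^a)$, and $|n|=1$. So $u$ lies in the sum of the modules $\St_\Hil(\sigma^{a_2},\ldots,\sigma^{a_g})$, and by Lemma \ref{trace} we again have $|\Tr_{\Hil_k}o(u)\sigma^d|\leq N^{g-1}$. Proposition \ref{twist} then gives
\[
|\Tr_{\Orb_k}o(u)\pi_d|\leq N^{g-1}\qquad\text{for all }d,k.
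\]

Finally, $\St_U(1^{g-1})=\St_{\Orb}(\pi_0,\ldots,\pi_0)$. By Lemmas \ref{trace} and \ref{slide}(b), every module $\langle\pi_{a_1},\ldots,\pi_{a_g}\rangle_{\Orb}$ is bounded by $N^{g-1}$. Since $\sum_a\pi_a=1$, we obtain $\|Z_g(\Orb)\|\leq N^{g-1}$.
\end{proof}

\section{Results and Comments}\label{results}

We now estimate the invariant in examples. The theory $\Hil(\Lambda)$ has a $\ze$-form which contains $\vac$, is closed under all products, and is unimodular in each weight \cite{Bor,BR}. Choosing the dual bases in this form, we find
\begin{equation}\label{lat}
N_p(\Hil(\Lambda))=1\qquad\text{for all }p.
\end{equation}

Directly from the definition, $Z_g(\Hil\otimes\Hil')=Z_g(\Hil)Z_g(\Hil')$. If $N_p(\Hil')=1$, then $Z_g(\Hil')$ is integral by Theorem \ref{inv}, and so is its inverse. If $N_p(\Hil)$ is finite, then so is each $\|Z_g(\Hil)\|$, and Gauss's lemma shows that the norm is multiplicative on series of finite norm. Thus
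\begin{equation}\label{tens}
\begin{aligned}
N_p(\Hil\otimes\Hil')&=N_p(\Hil)&&\text{if }N_p(\Hil')=1,\\
N_p(\Hil^{\otimes m})&=N_p(\Hil)^m&&\text{if }N_p(\Hil)<\infty.
\end{aligned}
\end{equation}

Lower bounds come from the weight one Lie algebra $\Hil_1$, which is reductive \cite{DM}. We give it the form defined by $u_1v=(u\cdot v)\vac$, so that $u\cdot v=-(u,v)$. The long roots of a simple factor at level $k$ then have square $2/k$.

\begin{proposition}\label{lower}
If $\mu$ and $\nu$ are highest weights for the action of $\Hil_1$ on $\Hil$, then $N_p(\Hil)\geq|\mu\cdot\nu|$. In particular, $N_p(\Hil)\geq|2/k|$ if $\Hil_1$ has a simple factor at level $k$.
\end{proposition}

\begin{proof}
Let the highest weight vectors lie in $\Hil_s$ and $\Hil_t$. Consider $B=\sum e_0\otimes e'_0$ on $\Hil_s\otimes\Hil_t$, summed over dual bases of $\Hil_1$. The product of the two vectors is an eigenvector with eigenvalue $-\mu\cdot\nu$.

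The number $\Tr B^m$ is a sum, over $m$ pairs of dual bases, of a trace on $\Hil_s$ times a trace on $\Hil_t$. Write each trace as in (\ref{loop}), which uses two more pairs. Multiplying two weight zero states is the operation $\mu_{-1}$, so $\Tr B^m\in\langle1^{m+2}\rangle$ by Lemma \ref{span}. Now apply Lemma \ref{eigen}.
\end{proof}

For example, at any central charge, a theory obtained from a lattice theory by successive $\ze_2$-orbifolds has only powers of 2 as levels.

Table 1 lists four theories at central charge 24, each known to be a $\ze_p$-orbifold of a lattice theory. By Theorem \ref{inv}, (\ref{lat}) and Proposition \ref{lower}, each has $N_p>1$ for that prime and for no other. In particular, the last two cannot be reached from a lattice theory by twists of orders two and three, as had been suggested in \cite{Mon}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
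affine algebra & order $p$ of twist & construction & lower bound on $N_p$\\
\hline
$A_{1,4}^{12}$ & 2 & \cite{DGM} & 2\\
$A_{2,3}^{6}$ & 3 & \cite{SS} & 3\\
$A_{4,5}^{2}$ & 5 & \cite{EMS} & 5\\
$A_{6,7}$ & 7 & \cite{LS} & 7\\
\hline
\end{tabular}
\caption{Theories at central charge 24 with denominators at exactly one prime}
\end{table}

At central charge 32 the Monster supplies further examples.

\begin{proposition}\label{monster}
Let $n$ be an odd order of an element of the Monster. There is a self-dual theory of central charge 32 such that, for odd $p$, $N_p>1$ if and only if $p$ divides $n$.
\end{proposition}

\begin{proof}
The Moonshine module $V^\natural$ is a $\ze_2$-orbifold of the Leech lattice theory \cite{FLM}. Hence $\Hil=V^\natural\otimes\Hil(E_8)$ has $N_p=1$ for odd $p$. This settles $n=1$.

Let $\theta$ be an automorphism of $V^\natural$ of order $n>1$. The lowest weight $\rho$ of its twisted module lies in $n^{-2}\ze$ \cite{EMS}. Take orthogonal roots $\alpha_0,\ldots,\alpha_4$ of $E_8$. By the four squares theorem there is a vector $y=\alpha_0+\sum_{i=1}^4m_i\alpha_i$ with $y^2/2\equiv-n^2\rho\pmod n$. Put $x=y/n$ and $\sigma=\theta\otimes e^{2\pi ix_0}$. Since $x\cdot\alpha_0=2/n$, the vector $x$ has order $n$ modulo $E_8$.

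The $\sigma$-twisted weights lie in $\rho+x^2/2+\frac1n\ze=\frac1n\ze$. The twisted modules of $V^\natural$ have non-negative weights. (On the imaginary axis the graded trace of $\theta^a$ is dominated by the character; now transform by $\tau\mapsto-1/\tau$.) The shifts $ax$, $0<a<n$, contribute positive weight. So $\sigma$ is admissible, and $N_p(\Orb)=1$ for odd $p\nmid n$.

The charges of $\Orb$ under ${\mathfrak h}=\ce\otimes E_8$ form the lattice $Q=E_8+\ze x$. Charge zero occurs only in the untwisted sector, and $V^\natural_1=0$. Hence ${\mathfrak h}$ is its own centralizer in $\Orb_1$, and so is a Cartan subalgebra. The lowest conformal weight at charge $\nu$ is $\nu^2/2+b(\nu)$. Here $b$ is periodic under the sublattice $\{\beta\in E_8:\beta\cdot x\in\ze\}$, because the theory of this sublattice lies in $\Orb$. Thus $b$ is bounded.

If $\nu\cdot\alpha$ is large for every positive root $\alpha$, the lowest states of charge $\nu$ are therefore highest weight vectors. Such $\nu$ generate $Q$. If $N_p(\Orb)=1$, Proposition \ref{lower} gives $Q\cdot Q\subset\OO$. Since $x\cdot\alpha_0=2/n$, this forces $p\nmid n$.
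\end{proof}

So far we have used only whether $N_p$ equals 1. To use its value we need theories for which it is finite and greater than 1. For a prime $p$, let $\Lambda$ be $E_8$ if $p\geq5$, and the Leech lattice if $p=2,3$. Let $r$ be its rank. The twisted modules for the cyclic permutations of $\Hil(\Lambda)^{\otimes p}$ have lowest weight $r(p^2-1)/24p$ \cite{BDM}, which lies in $\frac1p\ze$ and exceeds 1. So there is a $\ze_p$-orbifold $\PP_p$, of central charge $rp$.

\begin{theorem}\label{perm}
We have $p\leq N_p(\PP_p)\leq p^{1+rp/2}$, and $N_\ell(\PP_p)=1$ for all primes $\ell\neq p$.
\end{theorem}

The last statement follows from Theorem \ref{inv}. The weight one algebra of $\PP_p$ is the diagonal copy of $\Hil(\Lambda)_1$, with its form multiplied by $p$. For $E_8$ this has level $p$. For the Leech lattice it is abelian, and has weights with inner product $1/p$. In both cases Proposition \ref{lower} gives the lower bound. The upper bound needs a different method, and is proved in Section \ref{geom}.

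\section{The Neighborhood Graph}

Let $\Pi$ be a set of primes. Let $G_\Pi(c)$ be the graph whose vertices are the isomorphism classes of self-dual theories of central charge $c$. Two vertices are joined if they are related by a cyclic orbifold whose order has all its prime factors in $\Pi$. The neighborhood graph is $G_{\{2\}}(c)$.

\begin{theorem}\label{graph}
\begin{enumerate}
\item[(a)] If $\Pi$ omits one of $2,3,5,7$, then $G_\Pi(c)$ is disconnected for every $c\geq24$.
\item[(b)] The neighborhood graph has at least 4 components for $c\geq24$, and at least 29 for $c\geq32$.
\item[(c)] If $\Pi$ omits $p$, then $G_\Pi(c)$ has at least $1+\lfloor c/8p\rfloor$ components if $p\geq5$, and at least $1+\lfloor c/24p\rfloor$ if $p=2,3$.
\item[(d)] If $\Pi$ is finite, the number of components of $G_\Pi(c)$ is at least (\ref{count}) as $c\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
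By Theorem \ref{inv}, each $N_p$ with $p\notin\Pi$ is constant on components. By (\ref{lat}) and (\ref{tens}), tensoring with $\Hil(E_8)$ raises $c$ by 8 and changes no $N_p$. Table 1 and the lattice theories now give (a) and the first part of (b).

The odd squarefree element orders of the Monster are \cite{Atlas}
\begin{gather*}
1,\ 3,\ 5,\ 7,\ 11,\ 13,\ 17,\ 19,\ 23,\ 29,\ 31,\ 41,\ 47,\ 59,\ 71,\\
15,\ 21,\ 33,\ 35,\ 39,\ 51,\ 55,\ 57,\ 69,\ 87,\ 93,\ 95,\ 105,\ 119.
\end{gather*}
There are 29 of them, so Proposition \ref{monster} gives the second part of (b).

For (c) and (d), consider the theories of central charge $c$ of the form
\begin{equation}\label{family}
\Hil(E_8)^{\otimes m}\otimes\bigotimes_{p\notin\Pi}\PP_p^{\otimes m_p}.
\end{equation}
By Theorem \ref{perm} and (\ref{tens}), such a theory has $N_p=N_p(\PP_p)^{m_p}$ for $p\notin\Pi$, and this number determines $m_p$. Distinct sequences $(m_p)$ therefore give distinct components. Using a single prime gives (c).

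Using all primes $p\geq5$ outside $\Pi$, we get one component for each partition of an integer at most $t=c/8$ into such primes. If every prime is allowed as a part, the logarithm of the number of these partitions is asymptotic to $2\pi\sqrt{t/(3\log t)}$ \cite{HR}. Forbidding $s$ primes divides the number by at most $(t+1)^s$. This proves (d).
\end{proof}

At $c=8$ and $c=16$ all self-dual theories come from lattices, and the neighborhood graph is connected. These are thus the only positive central charges at which it is connected.

Note that all the theories used in the proof are iterated cyclic orbifolds of lattice theories. They are separated only by the restriction on the orders of the twists. In particular, no prime can be dispensed with: every chain of cyclic orbifolds from a lattice theory to $\PP_p$ contains a step of order divisible by $p$.

\section{Permutation Twists at Higher Genus}\label{geom}

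It remains to prove the upper bound in Theorem \ref{perm}. Put $V=\Hil(\Lambda)$, $\Hil=V^{\otimes p}$ and $c=rp$. Let $\sigma$ be the cyclic permutation, so that $U=\Hil^\sigma$ and $\Orb=\PP_p$. We show that
\begin{equation}\label{goal}
\|Z_g(\Orb)\|\leq p^{g+cg/2}\qquad(g\geq3).
\end{equation}
We start from the familiar description of a permutation orbifold as a sum over covering surfaces (see \cite{Ban}, and \cite{Gui2} for a treatment by conformal blocks), and estimate each term $p$-adically.

Let $\lambda$ be the Hodge line bundle and $\Theta$ the Siegel theta series of $\Lambda$. For a stable curve $X$ over a valuation ring, we norm the fibre of $\lambda$ so that a generator of $\det H^0(X,\omega)$ has norm 1. We use the following known results.

\begin{enumerate}
\item[(A)] The vacuum conformal blocks of a theory $A$ form a vector bundle $B_A$ on the moduli space ${\mathcal M}_g$, independent of the points of insertion. It has a projectively flat connection whose anomaly depends only on the central charge. So $\Hom(B_\Hil,B_A)$ is flat if $A$ has central charge $c$. Sewing converges and respects these connections \cite{DGT,Gui,DW}. In genus one, all trace functions are horizontal for the same connection \cite{Zhu}.
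\item[(B)] For $A$ self-dual of central charge $c$ we have $B_A\cong\lambda^{-c/2}$. Evaluation on the vacuum gives a section $s_A$ of $\lambda^{c/2}$ on $\overline{\mathcal M}_g$. Its Schottky expansion is $Z_g(A)$ times a factor depending only on $c$, and $s_V=\Theta$ \cite{CC}.
\item[(C)] The Schottky family is a stable curve over $R=\ze[z_i,(z_i-z_j)^{-1}][[q_1,\ldots,q_g]]$, smooth where the $q_j$ are invertible \cite{Ich}. (The fixed points and multipliers used there differ from our coordinates by an invertible substitution over $\ze$.)
\item[(D)] Since $\Theta$ has integer Fourier coefficients, it has norm at most 1 on every stable curve over a valuation ring \cite[Chapter V]{FC}. On a nodal curve it is the product of its values on the normalized components. As its constant term is 1, its Schottky expansion is a unit of $R$.
\end{enumerate}

\medskip\noindent
{\em Step 1: the sum over twists.} Form a surface $C$ by sewing $g$ tori, with moduli $\tau_1,\ldots,\tau_g$, onto a sphere. The trace function of $\Orb$ vanishes on the states in $U^{(a,0)}$ for $a\neq0$, and on $U$ it equals $\frac1p\sum_{a,b}T(\cdot\,;a,b)$. So the sewn block of $\Orb$ restricts on $U$ to $p^{-g}\sum_P\psi_P$. Here $P=(a_j,b_j)_j\in\ze_p^{2g}$, and $\psi_P$ is sewn from the functionals $T(\cdot\,;a_j,b_j)$.

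Divide by the sewn block of $\Hil$. By (A), each $\psi_P$ becomes a horizontal section of $\Hom(B_\Hil,B_U)$, which we continue over Teichm\"uller space. Let $f_P$ be the corresponding ratio of vacuum values. Then $f_0=1$, and
\begin{equation}\label{limit}
f_P\longrightarrow\prod_j\frac{T(\vac;a_j,b_j)(\tau_j)}{T(\vac;0,0)(\tau_j)}
\end{equation}
as the sewing parameters tend to zero. We claim that
\begin{equation}\label{sum}
s_{\Orb}/\Theta^p=p^{-g}\sum_Pf_P.
\end{equation}
For $g\geq3$ the mapping class group is perfect, and holomorphic functions on ${\mathcal M}_g$ are constant. So the trivialization of the flat line bundle $\Hom(B_\Hil,B_{\Orb})$ given by (B) is horizontal, and the two sides of (\ref{sum}) are proportional. Both tend to 1 when the sewing parameters tend to zero and all $\tau_j\to i\infty$. This proves the claim.

\medskip\noindent
{\em Step 2: covering surfaces.} For $b\neq0$, the trace of $\sigma^b(B_1\otimes\cdots\otimes B_p)$ on $V^{\otimes p}$ is the trace on $V$ of a product of the $B_i$. So $T(\cdot\,;0,b)$ is the restriction to $U$ of the $p$-point function of $V$ on the covering torus $\ce/(\ze+p\tau\ze)$. This is a $\sigma$-invariant functional on $V^{\otimes p}$. By (\ref{mod}), every $T(\cdot\,;a,b)$ with $(a,b)\neq0$ has such a description on a connected cover. The functional $T(\cdot\,;0,0)$ and the correlator on the sphere are $V$-blocks on trivial covers.

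A $\sigma$-invariant functional vanishes on the orthogonal complement of $U$. Hence sewing over a basis of $U$ is here the same as sewing $V$ at $p$ nodes. For $P\neq0$, it follows that $\psi_P$ comes from a non-zero $\sigma$-invariant $V$-block on a connected unramified cyclic cover $\widetilde C\to C$, of genus $\tilde g=p(g-1)+1$.

For any $C$, restriction to $U$ maps $B_V(\widetilde C)$ to $B_U(C)$, since the correlators of invariant states are single-valued on $C$. The deck group acts trivially on the line $B_V(\widetilde C)$ in the sewing region, and hence everywhere by continuity. So this map is injective. By analytic continuation, $\psi_P$ lies in its image over all of Teichm\"uller space. Being horizontal, $\psi_P$ vanishes nowhere. By (B), we obtain
\[
f_P=m_P\,\Theta(\widetilde C)/\Theta(C)^p,
\]
where $m_P$ is a nowhere vanishing section of $(\lambda_{\widetilde C}\otimes\lambda_C^{-p})^{-r/2}$. Two horizontal sections lying in one line bundle are proportional. So the level $p$ mapping class group acts on $m_P$ by a character.

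\medskip\noindent
{\em Step 3: an algebraic formula.} The direct image of the structure sheaf of $\widetilde C$ is $\bigoplus_{j=0}^{p-1}\LL^j$, for a line bundle $\LL$ with $\LL^p$ trivial. For any family $X$ of stable curves carrying such a bundle, put
\[
\DD=\bigotimes_{j=0}^{p-1}\det R\Gamma(X,\omega\otimes\LL^j).
\]
For a connected cover in characteristic zero, $\DD=\lambda_{\widetilde C}$. Pairing $j$ with $-j$ and using Serre duality identifies $(\DD\otimes\lambda^{-p})^2$ with the product of the Deligne pairings $\langle\LL^j,\LL^j\rangle$. These are bimultiplicative \cite{Del}, so their $p$th powers are trivial. Squaring to remove signs, we obtain a generator $\varphi$ of $(\DD\otimes\lambda^{-p})^{4p}$, defined over any base and compatible with base change.

Now $h=m_P^{8p}\varphi^r$ is a holomorphic function on Teichm\"uller space which transforms by a character of the level $p$ group. For $g\geq3$ this group has finite abelianization \cite{Hain}. So a power of $h$ descends to the level $p$ moduli space. There it is constant, because the Satake boundary has codimension at least two. Thus
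\begin{equation}\label{alg}
f_P^{8p}=h\,\varphi^{-r}\bigl(\Theta(\widetilde C)/\Theta(C)^p\bigr)^{8p},\qquad h\in\ce^\times.
\end{equation}
In particular, (\ref{sum}) is an identity between algebraic functions on a finite cover of ${\mathcal M}_g$.

Suppose $X$ and $\LL$ are defined over a valuation ring, and that the cover is generically connected. For $j\neq0$ the module $H^1(X,\omega\otimes\LL^j)$ is torsion; let $\delta_j$ generate its Fitting ideal. Then, as a lattice in $\lambda_{\widetilde C}$,
\begin{equation}\label{lattice}
\DD=\delta_1\cdots\delta_{p-1}\det H,\qquad H=\bigoplus_jH^0(X,\omega\otimes\LL^j).
\end{equation}

\medskip\noindent
{\em Step 4: the constant satisfies $|h|\leq1$.} Take an elliptic curve $E$ over $\OO$ with ordinary reduction, and let $\widetilde E\to E$ be its connected \'etale cover of degree $p$. The reduction of $\Theta$ is a non-zero modular form. By avoiding finitely many $j$-invariants in the residue field, we can therefore arrange that $\|\Theta(E)\|=\|\Theta(\widetilde E)\|=1$. The character $\chi$ of $V$ satisfies $\chi^{24}=\Theta^{24}/\Delta^r$, so it has absolute value 1 at both curves.

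Choose the $\tau_j$ so that every torus is $E$ and every connected covering torus is $\widetilde E$. Attach the tori at points of $\OO$ with distinct residues, and let the sewing parameters tend to zero. The limit is a stable curve $X_0$ over $\OO$, with a stable \'etale cover $\widetilde X_0$. The bundle $\LL$ extends over $X_0$, being given by torsion points of $E$.

Equation (\ref{alg}) holds in the limit by continuity. There $|f_P|=1$ by (\ref{limit}), and both theta series have norm 1 by (D). So $|h|=\|\varphi\|^r$. Local sections of $\LL^j$ have integral $p$th powers, and hence are regular functions on $\widetilde X_0$. Thus $H\subset H^0(\widetilde X_0,\omega)$, and (\ref{lattice}) gives $\|\varphi\|\leq1$.

\medskip\noindent
{\em Step 5: the estimate.} By (B), (C) and flat base change, the expansion of $s_{\Orb}$ lies in $R\otimes\ce$. On this ring $\|\cdot\|$ is finite and multiplicative. Extend it to a complete algebraically closed field containing the ring. Since $\|q_j\|=1$, the Schottky family gives a smooth curve $X$ over the valuation ring of this field. At this point of ${\mathcal M}_g$ we have $\|\Theta\|=1$ and
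\[
\|Z_g(\Orb)\|=|s_{\Orb}/\Theta^p|,
\]
because $\|Z_g(\Hil)\|=1$. Fix $P\neq0$. The bundle $\LL$ extends over $X$, since the Jacobian is proper. Let $\widetilde X\to X$ be a semistable model of the cover.

Let $\xi=\sum\xi_j\in H^0(\widetilde X,\omega)$, decomposed under the deck group, and let $y$ be a local generator of $\LL^j$. The trace of $\xi/y$ to $X$ is regular, and equals $p\xi_j/y$. Hence $pH^0(\widetilde X,\omega)\subset H$, and a generator of $\det H$ has norm at least $p^{-\tilde g}$.

Next let $j\neq0$. On the special fibre $h^0(\LL^{-j})\leq1$, so the module $H^1(X,\omega\otimes\LL^j)$ is cyclic. If it is non-zero, duality shows that $\LL^j$ is trivial modulo $\delta_j$. Then $\LL^j$ is a non-zero $p$-torsion point $x$ of the formal group of the Jacobian, with $|x|\leq|\delta_j|$. The equation $0=[p]x=px+O(x^2)$ forces $|x|\geq|p|$. In all cases $|\delta_j|\geq1/p$.

By (\ref{lattice}), a generator of $\DD$ has norm at least $p^{-\tilde g-(p-1)}=p^{-pg}$. Thus $\|\varphi\|\geq p^{-4p^2g}$. With $|h|\leq1$ and $\|\Theta(\widetilde C)\|\leq1$, equation (\ref{alg}) gives
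\[
|f_P|\leq p^{rpg/2}=p^{cg/2}.
\]
Substituting in (\ref{sum}) proves (\ref{goal}), and with it Theorem \ref{perm}.

\section{Conclusions}

We have shown that the growth of the $p$-adic denominators of the partition functions of a self-dual theory can be changed by a cyclic orbifold only if $p$ divides its order. The invariant is trivial on lattice theories, in keeping with the connectedness of the lattice graph. For conformal field theories it divides the neighborhood graph at every central charge from 24 upwards, into a number of pieces which grows faster than any power of $c$.

Our counts are lower bounds. We have not shown that theories with the same invariants $N_p$, $p\notin\Pi$, lie in the same component. We have bounded $N_p(\PP_p)$ without determining it, and have not addressed the finiteness of $N_p$ for a general theory. Finally, Theorem \ref{inv} covers any orbifold which can be carried out in cyclic stages. It does not cover orbifolds by non-solvable groups, for which the twists cannot in general be moved onto a single handle.

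\end{document}
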